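# The exact order of the number of partitioned clusters

Claude

*Autonomous unpublished manuscript*

## Abstract

Kane and Tao proved that a family of $N$ sets contains at most $N^{3/p}$ triples with $A=A_1\uplus A_2$, where $p=\log_3(27/4)$. We show that the true maximum has order $N^{3/p}(\log N)^{-(1-3/(2p))}$. We also determine the order for any fixed number of parts, improving a theorem of Ivanisvili. Both results follow from an inequality for families of unequal sizes, which shows that complete layers of the Boolean lattice are extremal up to a constant factor.

## 1. Introduction

Logarithms are natural unless a base is shown. For $k\ge3$, let $f_k(N)$ be the maximum, over families $X$ of $N$ sets, of
$$\bigl|\{(A_1,\dots,A_{k-1},A)\in X^k:\ A=A_1\uplus\dots\uplus A_{k-1}\}\bigr|.$$
Put $p_k=\log_k\bigl(k^k/(k-1)^{k-1}\bigr)$.

**Previous results.** Kane and Tao [KT] proved, for $k=3$, that
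$$f_k(N)\le N^{k/p_k}.\tag{1}$$
Ivanisvili [I] proved (1) for all $k$; see also the sketch in [KT]. The exponent is optimal, as one sees by taking two layers of the Boolean lattice. That example, however, falls short of (1) by an unbounded factor.

Later work includes sharp Young inequalities on the cube [BIMP, CKS]. These give pure power bounds, so they cannot close this gap. To my knowledge, (1) is the best upper bound previously known.

**New results.** We close the gap by improving the upper bound.

**Theorem 1.** *Let $k\ge 3$ and $\alpha_k=\frac12(k-1-k/p_k)$. Then $\alpha_k>0$, and there are constants $c_k,C_k>0$ such that for all $N\ge2$,*
$$c_k\frac{N^{k/p_k}}{(\log N)^{\alpha_k}}\le f_k(N)\le C_k\frac{N^{k/p_k}}{(\log N)^{\alpha_k}}.$$
*In particular, $f_3(N)\asymp N^{1.72598\ldots}(\log N)^{-0.13700\ldots}$.*

For families $F_1,\dots,F_k$ of subsets of a finite set $\Omega$, let $T(F_1,\dots,F_k)$ be the number of tuples $(A_1,\dots,A_k)\in F_1\times\dots\times F_k$ with $A_1\uplus\dots\uplus A_k=\Omega$. The next result is in the spirit of the Kruskal–Katona theorem. The size of $\Omega$ is unrestricted.

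**Theorem 2.** *Let $k\ge3$ and $\delta>0$. Let $n=n_1+\dots+n_k$, with positive integers $n_j\ge\delta n$. If $k\ge4$, assume also that all $n_j\le n/2$. If $|F_j|\le\binom n{n_j}$ for every $j$, then*
$$T(F_1,\dots,F_k)\le C_{k,\delta}\,\frac{n!}{n_1!\cdots n_k!}.$$

The layers $F_j=\binom{[n]}{n_j}$ attain the multinomial coefficient, so this is sharp up to the constant.

Both theorems follow from one inequality. Let $\Delta$ be the simplex of probability vectors in $\mathbb R^k$, with vertices $e_1,\dots,e_k$. Call $q\in\Delta$ *admissible* if all $q_j>0$ and either $k=3$ or $\max_j q_j\le\frac12$. Put
$$a(s)=-\log s,\qquad b(s)=-\log(1-s).$$
Define $\lambda=\lambda(q)\in\mathbb R^k$ by the linear system
$$\lambda_j a(q_j)+\sum_{i\ne j}\lambda_i b(q_i)=a(q_j)\qquad(1\le j\le k),\tag{2}$$
which has a unique solution by Lemma 6. Put $\alpha(q)=\frac12\bigl(k-1-\sum_j\lambda_j\bigr)$.

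**Theorem 3.** *Let $q$ be admissible, with $\min_j q_j\ge\delta>0$. Then $\lambda(q)\in(0,1)^k$ and $\alpha(q)>0$. All nonempty families satisfy*
$$T(F_1,\dots,F_k)\le C_{k,\delta}\,\frac{\prod_j|F_j|^{\lambda_j}}{\bigl(1+\sum_j\log|F_j|\bigr)^{\alpha(q)}}.$$

For three families, this gives the order of the maximum for all polynomially related sizes. Write
$$h(s)=sa(s)+(1-s)b(s),\qquad H(r)=\sum_j r_ja(r_j),\qquad \mathbf h(r)=(h(r_1),\dots,h(r_k)).$$

**Corollary 4.** *Fix $0<\beta_1\le\beta_2\le\beta_3$. Let $M(N)$ be the maximum of $T(F_1,F_2,F_3)$ subject to $|F_j|\le N^{\beta_j}$.*

1. *If $\beta_3\ge\beta_1+\beta_2$, then $M(N)=\lfloor N^{\beta_1}\rfloor\lfloor N^{\beta_2}\rfloor$.*
2. *Otherwise $\beta=\rho\,\mathbf h(q)$ for a unique $\rho>0$ and a unique admissible $q$, and $M(N)\asymp_\beta N^{\rho H(q)}(\log N)^{-\alpha(q)}$ as $N\to\infty$.*

The constants in these results are not computed. No numerical verification is used.

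**Method.** As in [KT], we induct on the size of the ground set. Section 2 proves the one-coordinate inequality, with unequal exponents and with stability. We state it in entropy form, in line with the duality of Carlen and Cordero-Erausquin [CC].

Section 3 strengthens the induction hypothesis by a potential that depends only on the sizes $|F_j|$. Induction on the cube with an auxiliary function is a classical device; see Bobkov [B]. The main new ingredient is the choice of potential, which is modelled on the logarithm of a heat kernel. The sum of the numbers $\log|F_j|$ serves as time, and their imbalance serves as position.

**Notation.** For vectors, $|\cdot|$ is the $\ell^1$ norm. We use the convention $0\cdot\infty=0$. Put $\ell=a-b=h'$, so that $h(s)=b(s)+s\ell(s)$.

For $s\in[0,1]^k$, let $v_j(s)$ be the vector with $j$-th coordinate $a(s_j)$ and $i$-th coordinate $b(s_i)$ for $i\neq j$. Let $V=V(q)$ be the matrix with columns $v_j(q)$. Then (2) says that $\lambda\cdot v_j(q)=a(q_j)$. Also $Vq=\mathbf h(q)$, so $\lambda\cdot\mathbf h(q)=H(q)$.

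## 2. An entropy inequality

We show that for admissible $q$ the function
$$D(r)=\lambda(q)\cdot\mathbf h(r)-H(r)$$
is nonnegative on $\Delta$, and we determine how it vanishes.

### 2.1. Functions of one variable

For $0<s<\frac12$ and $S\in\mathbb R$, define
$$\theta_S=\frac{b\,(a-S)}{\ell},\qquad J=\frac{s(1-s)\ell^2}{h},\qquad \gamma_S=\frac{S-h}{J},\qquad \varphi=\frac h\ell .$$

**Lemma 5.** *The following hold on $(0,\frac12)$.*

(a) *$\theta_S(s)=s-\int_0^s\gamma_S$.*

(b) *$J$ is strictly decreasing. If $s_1<s_2<s_3$ and $\gamma_S(s_1),\gamma_S(s_3)>0$, then $\gamma_S(s_2)>\min\{\gamma_S(s_1),\gamma_S(s_3)\}$.*

(c) *If $S\ge\log2$, then $\theta_S$ is strictly concave and strictly subadditive.*

(d) *If $S\le\log 2$, then $\theta_S(s)>s\log2$.*

(e) *$\varphi$ is strictly superadditive.*

*Proof.* (a) Since $\ell'=-1/(s(1-s))$, differentiation gives $(b/\ell)'=1/J$ and $(ab/\ell)'=1+h/J$. Hence $\theta_S'=1-\gamma_S$. Also $\theta_S(0+)=0$.

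(b) Use the increasing variable $\eta=h(s)\in(0,\log2)$, and put $\nu(\eta)=s(1-s)\ell^2$. Then
$$\nu'(\eta)=(1-2s)\ell-2,\qquad \nu''(\eta)=-2-\frac{2\sinh\ell}{\ell}.$$
As $\ell$ decreases with $\eta$, the function $\nu''$ is strictly increasing. So $\nu'$ is strictly convex. Since $\nu(0+)=0$, it follows that
$$J=\nu(\eta)/\eta=\int_0^1\nu'(t\eta)\,dt$$
is a strictly convex function of $\eta$.

Now $J$ is positive and tends to $0$ as $\eta\to\log2$. Therefore $J/(\log2-\eta)$ is strictly decreasing, and so is $J$.

Let $c=\min\{\gamma_S(s_1),\gamma_S(s_3)\}>0$. The strictly convex function $\eta+cJ$ of $\eta$ is at most $S$ at $h(s_1)$ and $h(s_3)$. It is therefore less than $S$ at $h(s_2)$, which means $\gamma_S(s_2)>c$.

(c) By the proof of (b), $\gamma_S=(\log2-\eta)/J+(S-\log2)/J$ is strictly increasing. Apply (a).

(d) The function $\theta_{\log2}$ is strictly concave, with limits $0$ at $0$ and $\frac12\log2$ at $\frac12$. Thus $\theta_{\log 2}(s)>s\log 2$. Finally, $\theta_S$ decreases in $S$.

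(e) The function $\varphi(s)/s=1+b(s)/(s\ell(s))$ is strictly increasing. ∎

For $S=\log 2$, part (d) is equivalent to Topsøe's inequality $ab>h\log2$ [T].

### 2.2. Behaviour near $q$

**Lemma 6.** *The matrix $V(q)$ is invertible whenever all $q_j>0$.*

*Proof.* Suppose $Vm=0$ and put $t=\sum_i m_i$. Then $\ell(q_i)m_i+b(q_i)t=0$ for every $i$. At most one $q_i$ is at least $\frac12$. So if $t=0$, all but at most one of the $m_i$ vanish, and hence $m=0$.

Otherwise scale so that $t=1$. Then no $q_i$ equals $\frac12$, and $q_i-m_i=h(q_i)/\ell(q_i)$. Summing gives $\sum_i h(q_i)/\ell(q_i)=0$. This is impossible if all $q_i<\frac12$. If, say, $q_1>\frac12$, it says that $\varphi(q_2+\dots+q_k)=\sum_{j\ge2}\varphi(q_j)$, contrary to Lemma 5(e). ∎

Put
$$c_j(s)=(1-\lambda_j)a(s)+\lambda_jb(s),\qquad S=\sum_i\lambda_ib(q_i),\qquad \mu_j=1-\lambda_j-q_j.$$
Then (2) says that $c_j(q_j)=S$ for all $j$. Subtracting $h(q_j)$ gives
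$$\mu_j\,\ell(q_j)=S-h(q_j).\tag{3}$$
If $c_j(s)=\sigma$, then solving for $\lambda_j$ gives
$$\lambda_jb(s)=\theta_\sigma(s)\ \text{ if } s<\tfrac12,\qquad (1-\lambda_j)a(s)=\theta_\sigma(1-s)\ \text{ if } s>\tfrac12.\tag{4}$$
In the interior of $\Delta$ we have
$$D(r)=\sum_j\lambda_jb(r_j)-\sum_jr_jc_j(r_j),\qquad \partial_jD=1-c_j(r_j),\qquad c_j'(s)=\frac{s-(1-\lambda_j)}{s(1-s)}.\tag{5}$$
Let $Z=\{d\in\mathbb R^k:\sum_j d_j=0\}$. For small $d\in Z$, (5) gives
$$D(q+d)=Q(d)+O(|d|^3),\qquad Q(d)=\frac12\sum_j\frac{\mu_jd_j^2}{q_j(1-q_j)}.\tag{6}$$

**Lemma 7.** *If $q$ is admissible, then all $\lambda_j<1$ and $Q$ is positive definite on $Z$. If $\max_j q_j\le\frac12$, then moreover $S\ge\log2$ and all $\mu_j>0$.*

*Proof.* Assume $q_1\ge\dots\ge q_k$. When $q_1\le\frac12$, the second assertion implies the first.

*Case 1: $q_1<\frac12$.* By (4), $S=\sum_j\theta_S(q_j)$. Lemma 5(d) then rules out $S\le\log2$. By (3), all $\mu_j>0$.

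*Case 2: $q_1=\frac12$.* Here $S=c_1(\frac12)=\log2$, and (3) gives $\mu_j>0$ for $j\ge2$. By (2), (4) and Lemma 5(d),
$$(1-\lambda_1)\log2=\sum_{j\ge2}\theta_S(q_j)>\tfrac12\log2.$$
So $\mu_1>0$ as well.

*Case 3: $k=3$ and $q=(1-u,x,z)$, where $u=x+z<\frac12$ and $z\le x$.* Write $\gamma=\gamma_S$. By (2) and (4), $\theta_S(u)=\theta_S(x)+\theta_S(z)$. Equivalently,
$$\int_0^z\gamma=\int_x^{u}\gamma.\tag{7}$$
Lemma 5(c) forces $S<\log2$. Hence $\lambda_2,\lambda_3>0$ by (4), and then $\lambda_1<1$ by (2).

We claim that $S>h(x)$. Otherwise, for $0<s<z$, we have $\gamma(x+s)<0$. Since $h$ and $1/J$ are increasing, this gives $\gamma(x+s)<\gamma(s)$, contradicting (7). Thus $\mu_2,\mu_3>0$ by (3), and in particular $\lambda_2,\lambda_3<1$.

If $S\le h(u)$, then (3) gives $\mu_1\ge0$, because $\ell(q_1)<0$. In this case $Q$ is positive definite on $Z$.

Now suppose $S>h(u)$, so that $\gamma>0$ on $(0,u]$. If $\gamma(u)\ge\gamma(z)$, then Lemma 5(b) gives $\gamma>\gamma(z)$ on $(z,u)$ and $\gamma<\gamma(z)$ on $(0,z)$. This contradicts (7). Hence $\gamma(z)>\gamma(u)$. By Lemma 5(b) again, $\gamma(x)>\gamma(u)$.

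Put $\omega=\varphi/\gamma=s(1-s)\ell/(S-h)$. By Lemma 5(e),
$$\omega(x)+\omega(z)<\frac{\varphi(x)+\varphi(z)}{\gamma(u)}<\omega(u).$$
By (3) and the Cauchy–Schwarz inequality, every nonzero $d\in Z$ satisfies
$$2Q(d)=\frac{d_2^2}{\omega(x)}+\frac{d_3^2}{\omega(z)}-\frac{(d_2+d_3)^2}{\omega(u)}>0.\qquad∎$$

### 2.3. Global behaviour

We first record estimates near the vertex $e_1$. Let $u=1-r_1\in(0,\frac12]$. Since $0\le s\log(u/s)\le u$ for $0\le s\le u$,
$$\begin{gathered}h(r_1)=u\log\tfrac1u+O(u),\qquad H(r)=u\log\tfrac1u+O_k(u),\\ h(r_j)=r_j\log\tfrac1u+O(u)\quad(j\ge2).\end{gathered}\tag{8}$$

**Proposition 8.** *If $q$ is admissible, then $D\ge0$ on $\Delta$. Its only zeros are $q,e_1,\dots,e_k$.*

*Proof.* A boundary point $r$ that is not a vertex cannot minimize $D$. Indeed, choose $i,j$ with $r_j=0<r_i<1$. Moving mass $\varepsilon$ from $i$ to $j$ changes $D$ by $(1-\lambda_j)\varepsilon\log\varepsilon+O(\varepsilon)$, which is negative for small $\varepsilon$.

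*Case A: $\max_j q_j\le\frac12$.* As in [KT] and [I], we examine critical points. If the proposition fails, then $D$ has a global minimizer $r\notin\{q,e_1,\dots,e_k\}$ with $D(r)\le0$. This point is interior. By (5), there is a number $\sigma$ such that
$$c_j(r_j)=\sigma\ \text{ for all } j,\qquad \sum_j\lambda_jb(r_j)\le\sigma.$$

By (5) and $\mu_j>0$, the function $c_j$ is strictly decreasing on $(0,q_j]$. Some $r_i<q_i$, so $\sigma>S\ge\log2$.

Also by (5), $c_j$ has no local maximum. Since $c_j(\frac12)=\log2\le S$, we get $c_j\le S$ on $[q_j,\frac12]$. Some $r_m>q_m$, and therefore $r_m>\frac12$. All other coordinates of $r$ are then less than $\frac12$. By (4),
$$\sum_{j\ne m}\theta_\sigma(r_j)=\sum_{j\ne m}\lambda_jb(r_j)\le\sigma-\lambda_mb(r_m)=(1-\lambda_m)a(r_m)=\theta_\sigma\Bigl(\sum_{j\ne m}r_j\Bigr).$$
This contradicts Lemma 5(c).

*Case B: $k=3$.* For $m\in(0,\infty)^3$, put
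$$Y(m)=|m|\,\mathbf h(m/|m|),\qquad E(m)=|m|\,H(m/|m|).$$
Then
$$\partial_jY(m)=v_j(m/|m|),\qquad \partial_jE(m)=a(m_j/|m|).\tag{9}$$
The function $h$ is strictly subadditive and $h(s)=h(1-s)$. So $Y$ takes values in the open convex cone $\mathcal C$ of triples satisfying the strict triangle inequalities. By Lemma 6, $Y$ is a local diffeomorphism.

We check that $Y$ is proper as a map into $\mathcal C$. Suppose that $Y(m^{(n)})\to y\in\mathcal C$. Pass to a subsequence along which $m^{(n)}/|m^{(n)}|\to r$.

- If $r$ is a boundary point but not a vertex, then some coordinate of $y$ vanishes.
- If $r$ is a vertex, say $e_1$, then (8) gives $y_1=y_2+y_3$.

Both are impossible. So $r$ is interior, and $|m^{(n)}|$ has a finite positive limit. This proves properness.

A proper local diffeomorphism into a connected manifold is a covering map. The cone $\mathcal C$ is simply connected, so $Y$ is a diffeomorphism onto $\mathcal C$.

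Let $\widehat E=E\circ Y^{-1}$. It is homogeneous of degree one. By (2) and (9), $\nabla\widehat E(\mathbf h(q))=\lambda(q)$. The function $y\mapsto\lambda(q)\cdot y-\widehat E(y)$ pulls back under $Y$ to $|m|D(m/|m|)$. By (6), this pullback has a critical point at $m=q$, with Hessian form
$$m'\mapsto 2Q\Bigl(m'-\bigl(\textstyle\sum_i m_i'\bigr)q\Bigr).$$
By Lemma 7, this form is positive semidefinite with kernel $\mathbb Rq$.

This holds for every interior $q$. Hence at every $y\in\mathcal C$, the Hessian of $\widehat E$ is negative semidefinite with kernel $\mathbb Ry$. So $\widehat E$ is strictly concave on every segment in $\mathcal C$ whose endpoints are not proportional.

For interior $r\ne q$, the vectors $\mathbf h(r)$ and $\mathbf h(q)$ are not proportional, because $Y$ is injective. Therefore
$$H(r)=\widehat E(\mathbf h(r))<H(q)+\lambda(q)\cdot(\mathbf h(r)-\mathbf h(q))=\lambda(q)\cdot\mathbf h(r).$$
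By continuity, $D\ge0$ on $\Delta$. The first paragraph of the proof excludes boundary zeros other than the vertices. ∎

Evaluating $D$ at the midpoint of an edge gives $\lambda_i+\lambda_j>1$ for $i\ne j$. With Lemma 7, this shows that $\lambda\in(0,1)^k$.

The admissible $q$ with $\min_j q_j\ge\delta$ form a compact set. Uniformly on this set:

- $V$ and $V^{-1}$ are bounded;
- $Q(d)\asymp|d|^2$ on $Z$;
- $\lambda_j\ge c_0$ and $\lambda_i+\lambda_j\ge1+c_0$ for $i\neq j$, where $c_0=c_0(k,\delta)>0$.

**Lemma 9.** *For every $\varepsilon>0$ there is $c=c(k,\delta,\varepsilon)>0$ such that $D(r)\ge c|\mathbf h(r)|$ for all $q$ in this set and all $r\in\Delta$ with $|r-q|\ge\varepsilon$.*

*Proof.* Near $e_1$, (8) gives $|\mathbf h(r)|=2u\log\frac1u+O_k(u)$ and
$$D(r)=\sum_{j\ge2}(\lambda_1+\lambda_j-1)\,r_j\log\tfrac1u+O_k(u)\ge c_0u\log\tfrac1u-O_k(u).$$
The other vertices are treated in the same way. This proves the claim in neighbourhoods of the vertices that do not depend on $q$. Elsewhere it follows from Proposition 8 and compactness in $(q,r)$. ∎

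## 3. The potential

Fix an admissible $q$ with $\min_j q_j\ge\delta$, and write $\alpha=\alpha(q)$. In this section, implied constants depend only on $k$ and $\delta$. Those written $O_K$ may also depend on the parameter $K$ below.

### 3.1. Definition

Give $Z$ the Euclidean norm $\|d\|=Q(d)^{1/2}$, with inner product $\langle\cdot,\cdot\rangle$. The exponent of the logarithm comes from the identity
$$\sum_jq_j\|e_j-q\|^2=\frac12\sum_i\mu_i=\alpha.\tag{10}$$
It holds because $\sum_jq_j(e_j-q)_i^2=q_i(1-q_i)$. In particular, $\alpha>0$.

Define linear maps $\tau:\mathbb R^k\to\mathbb R$ and $L:\mathbb R^k\to Z$ by
$$\tau(y)=\frac{\sum_i y_i}{|\mathbf h(q)|},\qquad Lv_j(q)=e_j-q.$$
The map $L$ is well defined by Lemma 6. For $d\in Z$ with $|d|\le\delta/4$, we have $\mathbf h(q+d)=V(q+d)+O(|d|^2)$. Hence
$$\tau(\mathbf h(q+d))=1+O(\|d\|),\qquad L\mathbf h(q+d)=d+O(\|d\|^2).\tag{11}$$

Let $K,t_0\ge1$ be parameters. For $t>0$ and $w\in Z$, put
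$$G(t,w)=\frac{\|w\|^2}{t+K\|w\|},\qquad \psi(t)=\alpha\log t+t^{-1/4}.$$
For $y\in[0,\infty)^k$, define the potential
$$P(y)=G(t,w)+\psi(t),\qquad\text{where } t=t_0+\tau(y),\quad w=Ly.$$

Put $\xi=\|w\|/(t+K\|w\|)$, so that $0\le\xi<1/K$. Differentiation gives
$$\partial_tG=-\xi^2,\qquad \|\nabla_wG\|=2\xi-K\xi^2.\tag{12}$$
Also $\psi'(t)=O(1/t)$ for $t\ge1$. So $P$ is Lipschitz on $[0,\infty)^k$, with constant $O(1/K+1/t_0)$.

**Lemma 10.** *Suppose that $t\ge t-t'\ge1$, that $t'=O(1)$, and that $\|w'\|=O(1)$. Put*
$$R=G(t-t',w-w')-G(t,w)+t'\,\partial_tG(t,w)+\langle\nabla_wG(t,w),w'\rangle.$$
*Then $R\ge\|w'\|^2/t-O_K(\xi/t+t^{-2})$.*

*Proof.* Write $G(t,w)=t\Lambda(w/t)$, where $\Lambda(z)=\|z\|^2/(1+K\|z\|)$. The function $\Lambda$ is $C^2$. Its Hessian has radial and tangential eigenvalues
$$\frac2{(1+K\|z\|)^3}\qquad\text{and}\qquad\frac{2+K\|z\|}{(1+K\|z\|)^2}.$$
Both are positive, and both equal $2+O_K(\|z\|)$.

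At a point $(\tilde t,\tilde w)$, with $z=\tilde w/\tilde t$, the second derivative of $G$ in the direction $(t',w')$ is
$$\tilde t^{-1}\,\nabla^2\Lambda(z)[\,w'-t'z,\ w'-t'z\,].\tag{13}$$
Thus $G$ is convex and $R\ge0$. If $\|w\|\ge t$, then $\xi\ge1/(1+K)$, and the lemma follows.

If $\|w\|<t$, then $\|w\|/t\le(1+K)\xi$. On the segment from $(t,w)$ to $(t-t',w-w')$ we therefore have $\|z\|=O_K(\xi+1/t)$ and $\tilde t^{-1}=t^{-1}+O(t^{-2})$. So (13) equals $2\|w'\|^2/t+O_K(\xi/t+t^{-2})$ on this segment. Apply Taylor's theorem. ∎

### 3.2. The one-step inequality

**Proposition 11.** *There are $K$ and $t_0$, depending only on $k$ and $\delta$, with the following property. Let $y\in[0,\infty)^k$, $r\in\Delta$ and $s\in[0,1]^k$. Suppose that $y-v_j(s)\in[0,\infty)^k$ whenever $r_j>0$. Then, with sums taken over these $j$,*
$$\sum_jr_j\bigl(P(y)-P(y-v_j(s))\bigr)\le\lambda\cdot\sum_jr_jv_j(s)-H(r).$$

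*Proof.* Denote the left side by $\Pi$, and put $\bar v=\sum_jr_jv_j(s)$. The $i$-th coordinate of $\bar v$ is $r_ia(s_i)+(1-r_i)b(s_i)$. So $\bar v=\mathbf h(r)+\kappa$, where
$$\kappa_i=r_i\log\frac{r_i}{s_i}+(1-r_i)\log\frac{1-r_i}{1-s_i}\ge2(r_i-s_i)^2$$
by Pinsker's inequality. We must prove that
$$\Pi\le D(r)+\lambda\cdot\kappa.\tag{14}$$
We will choose a small $\varepsilon\le\delta/4$, then $K$, and then $t_0$.

**Far case: $|r-q|>\varepsilon$ or $|s-r|>\varepsilon$.** There is a constant $c_\varepsilon=c_\varepsilon(k,\delta)>0$ such that
$$D(r)+\lambda\cdot\kappa\ge c_\varepsilon\bigl(|\mathbf h(r)|+|\kappa|\bigr)=c_\varepsilon|\bar v|.$$
If $|r-q|>\varepsilon$, this follows from Lemma 9. If $|s-r|>\varepsilon$, it follows from $D\ge0$, $|\kappa|\ge2\varepsilon^2/k$ and $|\mathbf h(r)|\le k$.

The vectors $v_j(s)$ are nonnegative, so $\sum_jr_j|v_j(s)|=|\bar v|$. The Lipschitz bound gives $\Pi\le O(1/K+1/t_0)\,|\bar v|$. Thus (14) holds once $K$ and $t_0$ are large in terms of $\varepsilon$.

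**Near case: $|r-q|\le\varepsilon$ and $|s-r|\le\varepsilon$.** Now all $r_i$ and $s_i$ lie in $[\delta/2,1-\delta/2]$. Let $t,w,\xi$ be the values associated with $y$. Put
$$d=r-q,\qquad x=\|d\|,\qquad \zeta=x+|\kappa|^{1/2},\qquad t_j'=\tau(v_j(s)),\qquad w_j'=Lv_j(s).$$
Then $\zeta=O(1)$ and $0\le t_j'=O(1)$. Since $|s-q|=O(\zeta)$, we have $w_j'=e_j-q+O(\zeta)$. By (10) and (11),
$$\begin{gathered}\sum_jr_jt_j'=1+O(x+|\kappa|),\qquad \sum_jr_jw_j'=d+O(x^2+|\kappa|),\\ \sum_jr_j\|w_j'\|^2=\alpha+O(\zeta).\end{gathered}$$

By (12) and Lemma 10, the contribution of $G$ to $\Pi$ is at most
$$-\xi^2+(2\xi-K\xi^2)x+O(\xi^2x+\xi x^2+\xi|\kappa|)-\frac\alpha t+O_K\Bigl(\frac{\xi+\zeta}t+\frac1{t^2}\Bigr).$$
By Taylor's theorem, the contribution of $\psi$ is
$$\frac\alpha t-\frac14t^{-5/4}+O\Bigl(\frac\zeta t+\frac1{t^2}\Bigr).$$
The terms $\pm\alpha/t$ cancel. By (6),
$$D(r)+\lambda\cdot\kappa\ge x^2-O(x^3)+c_0|\kappa|.$$
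Combining these estimates, and using $\xi^2x+\xi x^2\le\xi^3+x^3$, we obtain
$$\begin{aligned}\Pi-D(r)-\lambda\cdot\kappa\le{}&-(x-\xi)^2-K\xi^2x+C_1(\xi^3+x^3)-(c_0-C_1\xi)|\kappa|\\&-\frac14t^{-5/4}+O_K\Bigl(\frac{\xi+x+|\kappa|^{1/2}}t+\frac1{t^2}\Bigr).\end{aligned}\tag{15}$$
Here $C_1$ depends only on $k$ and $\delta$, and not on $\varepsilon$, $K$ or $t_0$.

Choose $\varepsilon$ so small that $x\le1/(8(C_1+1))$ throughout the near case. Then choose $K$ large enough for the far case, and with $K\ge\max\{18(C_1+1),\,2C_1/c_0\}$. We claim that
$$(x-\xi)^2+K\xi^2x\ge(C_1+1)(\xi^3+x^3).$$
If $\xi/2\le x\le2\xi$, then $K\xi^2x\ge K(\xi^3+x^3)/18$, which suffices. Otherwise put $m=\max\{x,\xi\}$. Then $m\le1/(8(C_1+1))$, so $(x-\xi)^2\ge m^2/4\ge2(C_1+1)m^3$. This proves the claim.

The right side of (15) is therefore at most
$$-\xi^3-x^3-\frac{c_0}2|\kappa|+C_2\,\frac{\xi+x+|\kappa|^{1/2}}t+\frac{C_2}{t^2}-\frac14t^{-5/4},$$
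where $C_2=C_2(k,\delta,K)$. For all $u\ge0$,
$$\frac{C_2u}t-u^3\le\Bigl(\frac{C_2}t\Bigr)^{3/2},\qquad \frac{C_2u}t-\frac{c_0}2u^2\le\frac{C_2^2}{2c_0t^2}.$$
So the whole expression is at most $O_K(t^{-3/2})-\frac14t^{-5/4}$. Finally choose $t_0$ large enough for the far case, and so large that this is negative for all $t\ge t_0$. ∎

## 4. Proofs of the main results

### Proof of Theorem 3

The assertions about $\lambda$ and $\alpha$ were proved above. We may assume that $T=T(F_1,\dots,F_k)\ge1$. Put $y=(\log|F_1|,\dots,\log|F_k|)$. We prove by induction on $|\Omega|$ that
$$\log T\le\lambda\cdot y-P(y)+P(0).\tag{16}$$
If $\Omega=\emptyset$, then $T=1$ and $y=0$, so (16) holds.

Otherwise fix $o\in\Omega$. Let $s_i$ be the fraction of members of $F_i$ that contain $o$. Let $T_j$ count the partitions with $o\in A_j$, and put $r_j=T_j/T$. Then $r\in\Delta$.

The number $T_j$ is the partition count on $\Omega\setminus\{o\}$ for the families
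$$\{A\setminus\{o\}:o\in A\in F_j\}\qquad\text{and}\qquad\{A\in F_i:o\notin A\}\quad(i\ne j).$$
If $r_j>0$, these families are nonempty. Their vector of logarithmic sizes is then $y-v_j(s)\in[0,\infty)^k$. Summing over such $j$, the induction hypothesis and Proposition 11 give
$$\begin{aligned}\log T&=H(r)+\sum_jr_j\log T_j\\&\le H(r)+\sum_jr_j\Bigl(\lambda\cdot(y-v_j(s))-P(y-v_j(s))\Bigr)+P(0)\\&\le\lambda\cdot y-P(y)+P(0).\end{aligned}$$
This proves (16). The theorem follows, because $P(y)\ge\alpha\log(t_0+\tau(y))$, $t_0+\tau(y)\asymp_{k,\delta}1+|y|$, and $P(0)=O_{k,\delta}(1)$. ∎

When applying Theorem 3, we may first enlarge the families to any prescribed sizes without decreasing $T$. If $\Omega$ is too small for this, add new points to $\Omega$ and to every member of $F_1$, which leaves $T$ unchanged.

### Proof of Theorem 1

Take $q=(1/k,\dots,1/k)$. Then (2) gives $\lambda_j=1/p_k$, so $\alpha_k=\alpha(q)>0$.

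Let $|X|=N$. By keeping one point from each nonempty cell of the Venn diagram of $X$, we may assume that $X$ consists of subsets of a finite set $\Omega$. Put
$$F_1=\dots=F_{k-1}=X,\qquad F_k=\{\Omega\setminus A:A\in X\}.$$
The number to be bounded equals $T(F_1,\dots,F_k)$, so Theorem 3 gives the upper bound.

For the lower bound we use the two-layer construction of [KT]. Let $k$ divide $n$, and let $X$ consist of all subsets of $[n]$ of size $n/k$ or $n-n/k$. By Stirling's formula, $|X|\asymp_k k^{np_k/k}n^{-1/2}$. The number of tuples is at least
$$\frac{n!}{((n/k)!)^k}\asymp_k k^nn^{-(k-1)/2}\asymp_k|X|^{k/p_k}(\log|X|)^{-\alpha_k}.$$
Consecutive multiples of $k$ give values of $|X|$ with bounded ratio. Since $f_k$ is nondecreasing and at least $1$, the lower bound holds for all $N\ge2$. ∎

### Proof of Theorem 2

We may assume that $|F_j|=\binom n{n_j}$. Take $q_j=n_j/n$. By Stirling's formula, $|F_j|\asymp_\delta e^{nh(q_j)}n^{-1/2}$. Since $\lambda\cdot\mathbf h(q)=H(q)$, Theorem 3 bounds $T$ by a constant $C(k,\delta)$ times
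$$e^{nH(q)}\,n^{-\frac12\sum_j\lambda_j-\alpha(q)}=e^{nH(q)}\,n^{-(k-1)/2}\asymp_{k,\delta}\frac{n!}{n_1!\cdots n_k!}.\qquad∎$$

### Proof of Corollary 4

We always have $T\le|F_1||F_2|$. Equality holds if $F_1$ and $F_2$ live on disjoint sets and $F_3$ consists of the complements of the unions $A_1\cup A_2$. This proves the first part.

In the second part, $\beta\in\mathcal C$. The existence and uniqueness of $(\rho,q)$ follow from Case B of Proposition 8. Since $\lambda\cdot\beta=\rho H(q)$, Theorem 3 gives the upper bound.

For the lower bound, put $n=\rho\log N$ and $\mathbf 1=(1,1,1)$, and let $B$ be a large constant. Obtain $m\in\mathbb Z^3$ by rounding the coordinates of
$$(n-B)q+\tfrac12(\log n)V^{-1}\mathbf 1.$$
Take $F_j$ to be the family of all $m_j$-element subsets of a set of size $|m|$.

Near $nq$, the second derivatives of $Y$ and $E$ are $O_\beta(1/n)$. By (9) and Stirling's formula, for all sufficiently large $N$,
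$$\log|F_j|=Y_j(m)-\tfrac12\log n+O_\beta(1)=(n-B)h(q_j)+O_\beta(1),$$
with implied constants independent of $B$. So $|F_j|\le N^{\beta_j}$ if $B$ is large enough in terms of $\beta$. Similarly, since $\nabla E(nq)=V^{\mathsf T}\lambda$,
$$\log T=E(m)-\log n+O_\beta(1)=nH(q)+\Bigl(\tfrac12\sum_j\lambda_j-1\Bigr)\log n+O_\beta(1).$$
The coefficient of $\log n$ is $-\alpha(q)$, as required. ∎
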